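\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{IntroA}{Theorem \ref{thm:blend}}
\newtheorem*{IntroB}{Theorem \ref{thm:class}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Remarks}[Theorem]{Remarks}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Examples}[Theorem]{Examples}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\M{\mathcal M}
\def\id{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\numberwithin{equation}{section}

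\begin{document}

\begin{center}\Large
DISENTANGLING CONTINUOUS LATTICE SYMMETRIES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.5em

\begin{abstract}\noindent
We study actions of a second countable locally compact group $G$ by quantum
cellular automata on bosonic lattice systems, whose sites may be
infinite-dimensional. Actions are identified if they become conjugate after
adding on-site actions. In every dimension, we show that an action can be made
on-site if and only if it can be cut off along a hyperplane as a group action.
On chains, the actions are classified by the Borel cohomology group $H^3(G,\T)$.
Hence every anomaly-free continuous symmetry of a chain has a disentangling
circuit. We also obtain complete sets of invariants in dimension two and, for
compact connected semisimple $G$, in dimension three. For such $G$, the
two-dimensional actions are classified by $H^5(BG,\Z)$.
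\end{abstract}

\tableofcontents

\section{Introduction}

A symmetry of a quantum lattice system is on-site if it is a tensor product of
representations on the individual sites. Such a symmetry can be gauged by
standard methods. Many symmetries of interest, among them lattice versions of
chiral symmetries, only preserve locality: they act by quantum cellular automata.
One then looks for a \emph{disentangler}, a finite depth circuit which makes the
symmetry on-site after on-site ancillas have been added. An anomaly obstructs the
existence of a disentangler. The problem is to decide whether there are other
obstructions and, more generally, to classify symmetries up to these operations.

For finite groups acting on spin chains, this problem was solved by Seifnashri and
Shirley \cite{SS} and by Bols, De Roeck, De Wilde and Carvalho \cite{BDDC}: the
index of Else and Nayak \cite{EN} is a complete invariant. In higher dimensions
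there are further obstructions \cite{KX,SZJL,CGT}. Classification results for
finite abelian groups have been obtained by Xue \cite{Xue}.

Gauge theory requires continuous groups. It also requires infinite-dimensional
sites, since anomalies of infinite order do not occur on spin chains
\cite{KS,Liu}. Thorngren, Preskill and Fidkowski \cite{TPF} ask in this setting
whether the cancellation of anomalies leads to a disentangler, and they construct
one for certain $U(1)$ rotor models. Rotor chains with non-abelian chiral
symmetries are constructed in \cite{Cop}. Gioia, Pace, Verresen, Shao and
Thorngren \cite{GPVST} characterize the symmetries that can be disentangled with
ancillas $L^2(G)$ by the existence of a local factorization. To our knowledge, it
has not been shown that a general anomaly-free symmetry has such a factorization,
even for $U(1)$ or $SU(2)$ acting on a chain of rotors.

In this paper, $G$ is any second countable locally compact group, and the sites of
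$\Z^d$ carry separable Hilbert spaces. Section \ref{sec:sym} introduces the monoid
$\Sym_d(G)$ of symmetries up to on-site ancillas and conjugation. Its neutral
element consists of the symmetries that have a disentangler. A \emph{blend} of two
symmetries is a symmetry that agrees with the first far to the left and with the
second far to the right. The existence of a blend to the trivial symmetry is a
known necessary condition for a disentangler \cite{CGT}, see also
\cite[Appendix C]{GPVST}. Our first result shows that it is sufficient.

\begin{IntroA}\mbox{}\\
Let $d\ge1$. Then $\Sym_d(G)$ is an abelian group. Two symmetries have the same
class if and only if there is a blend between them after adding on-site
symmetries.
\end{IntroA}

In section \ref{sec:class} we recall how a Borel cocycle determines a symmetry.
This gives a homomorphism $\iota:H^{d+2}(G,\T)\to\Sym_d(G)$. We write $Q_2$ for
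the group of two-dimensional automata modulo circuits, and $G^\delta$ for $G$ with
the discrete topology. Our main result is:

\begin{IntroB}\mbox{}
\begin{enumerate}
\item The map $\iota:H^3(G,\T)\to\Sym_1(G)$ is an isomorphism.
\item There is an exact sequence
$$0\to H^4(G,\T)\xrightarrow{\iota}\Sym_2(G)\to\Hom(G^\delta,Q_2)\,.$$
\item If $G$ is a compact connected semisimple Lie group, there is an exact sequence
$$0\to H^5(G,\T)\xrightarrow{\iota}\Sym_3(G)\to H^2(G^\delta,Q_2)^3\,.$$
\end{enumerate}
\end{IntroB}

The first part settles the problem for bosonic chains. The maps on the right
vanish for systems with finite-dimensional sites, and $\Hom(G^\delta,Q_2)=0$ if
$G$ is perfect. In all these cases a single class in $H^{d+2}(G,\T)$ is a complete
invariant. Section \ref{sec:appl} contains these and other consequences. We do not
determine $Q_2$ or the images of the maps on the right, we do not compute
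$\Sym_d(G)$ for $d\ge4$, and we do not treat fermions.

As in \cite{SS,TPF}, the disentangler is a position dependent symmetry
transformation, controlled by ancillas with values in $G$. We separate its
construction into two steps. First we treat the ancillas as a classical field and
ignore all phases. This leads to what we call a \emph{frame}. Frames are built by
induction over corners of increasing codimension. Since $G$ acts freely on fields,
no cocycle equation has to be solved in this induction. A frame conjugates the
symmetry into one that acts by translations and phases. In the second step, such
symmetries are classified by resolving the group of local phases by acyclic
$G$-modules.

The proofs are given in sections \ref{sec:proofblend}--\ref{sec:three}.

\section{Symmetries of lattice systems}\label{sec:sym}

\subsection{Automata and circuits}

We use the maximum norm on $\Z^d$ and write $X^{+r}$ for the $r$-neighbourhood of
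a subset or a point $X$.

\begin{Definition}\mbox{}
\begin{enumerate}
\item A \emph{lattice system} is a family of non-zero separable Hilbert spaces
$H_x$, $x\in\Z^d$. For finite $X$ we put $\A_X=B(\bigotimes_{x\in X}H_x)$. For
infinite $X$, the algebra $\A_X$ is the union of the algebras of its finite
subsets. We denote the system by $\A=\A_{\Z^d}$. It is a \emph{spin system} if all
$H_x$ are finite-dimensional, and an \emph{infinite system} if none of them is.
\item A $*$-isomorphism $\beta:\A\to\A'$ has \emph{spread} at most $r$ if it
restricts to normal maps $\A_X\to\A'_{X^{+r}}$ for all finite $X$, and likewise
for $\beta^{-1}$. An \emph{automaton} is an automorphism of finite spread. It is
\emph{supported} in $Y$ if it is the identity on $\A_x$ for all $x\notin Y$.
\item A \emph{layer} of radius $n$ is an automaton $\prod_{x\in\Lambda}\Ad u_x$,
where $\Lambda$ is a coset of $(2n+1)\Z^d$ and the \emph{gates}
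$u_x\in\A_{x^{+n}}$ are unitary. A \emph{circuit of size $n$} is a product of at
most $n$ layers of radius at most $n$.
\end{enumerate}
\end{Definition}

Tensor products of systems are formed site by site.

\begin{Remarks}\label{rem:basic}\mbox{}
\begin{enumerate}
\item The commutant of $\A_X$ in $\A$ is $\A_{\Z^d\setminus X}$. An automaton
supported in $Y$ therefore preserves $\A_Y$. If $Y$ is finite, it equals $\Ad u$
for some $u\in\A_Y$. Similarly, an automaton of $\A\otimes\B$ that maps $\A$ onto
itself is a tensor product.
\item A locally finite product of commuting gates of bounded diameter is a
circuit, as one sees by sorting the gates into cosets. Hence the conjugate of a
circuit by an isomorphism of finite spread is a circuit. Its size is bounded in
terms of the original size and the spread.
\item After inserting identity layers, all circuits of size $n$ use the same
sequence of radii and cosets. Hence any locally finite tensor product of circuits
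of size $n$ has a size bounded in terms of $n$ and $d$.
\item If $\beta:\A\to\A'$ has spread $r$, the automaton
$a\otimes a'\mapsto\beta^{-1}(a')\otimes\beta(a)$ is conjugate to the flip of
$\A\otimes\A$. So it is a circuit whose size is bounded in terms of $r$ and $d$.
For $\A=\A'$, the same follows for $\beta\otimes\beta^{-1}$. This observation is
due to \cite{ANW}.
\end{enumerate}
\end{Remarks}

\begin{Definition}\mbox{}\\
An automaton $\beta$ is \emph{trivial} if $\beta\otimes\id_\B$ is a circuit for
some system $\B$. We identify automata $\beta,\beta'$ on $\Z^d$ if
$\beta\otimes\beta'^{-1}$ is trivial, and denote the set of classes by $Q_d$.
\end{Definition}

By remark \ref{rem:basic}.4, $Q_d$ is an abelian group under the tensor product,
and $[\beta\beta']=[\beta]+[\beta']$. For spin systems this group structure is
studied in \cite{FHH}; for automata with infinite-dimensional sites see
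\cite{JST}. In the definition of triviality, $\B$ may be replaced by any given
infinite system, because such a system absorbs $\B$ site by site.

\subsection{Symmetries and blends}

Throughout, $G$ is a second countable locally compact group with neutral
element $e$.

\begin{Definition}\mbox{}
\begin{enumerate}
\item A \emph{symmetry} of $\A$ is an action $g\mapsto\alpha_g$ by automata of
uniformly bounded spread such that $g\mapsto\alpha_g(a)$ is $\sigma$-weakly
continuous for all $a\in\A$.
\item It is \emph{on-site} if $\alpha_g=\bigotimes_x\Ad\rho_x(g)$ for strongly
continuous unitary representations $\rho_x$.
\item Two symmetries $\alpha,\alpha'$ are \emph{stably equivalent} if there are
on-site symmetries $\rho,\rho'$ such that $\alpha\otimes\rho$ and
$\alpha'\otimes\rho'$ are conjugate by an isomorphism of finite spread. The classes
form a commutative monoid $\Sym_d(G)$ under the tensor product.
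\end{enumerate}
\end{Definition}

By Dini's theorem, continuity can be tested on matrix units, so tensor products of
symmetries are indeed symmetries. By remark \ref{rem:basic}.4, the conjugating
isomorphism can be replaced by a circuit after adding systems with trivial action.
Thus $[\alpha]=0$ means exactly that $\alpha$ has a disentangler.

\begin{Example}\mbox{}\\
The \emph{rotor system} $\D$ has $H_x=L^2(G)$. The left regular representation
gives an on-site symmetry $\lambda$ of $\D$. The multiplication operators form a
subalgebra $\M\subset\D$ with $\M_X=L^\infty(G^X)$, and
$(\lambda_hf)(s)=f(h^{-1}s)$ for $f\in\M$.
\end{Example}

Two symmetries, or two automata, \emph{agree for $x_1\gg0$} if their systems have
the same Hilbert spaces and their restrictions to $\A_x$ coincide whenever $x_1$
is sufficiently large. A \emph{blend} from $\alpha$ to $\alpha'$ is a symmetry that
agrees with $\alpha$ for $x_1\ll0$ and with $\alpha'$ for $x_1\gg0$.

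\begin{Theorem}\label{thm:blend}\mbox{}\\
Let $d\ge1$. Then $\Sym_d(G)$ is an abelian group. Two symmetries $\alpha,\alpha'$
have the same class if and only if there is a blend from $\alpha\otimes\rho$ to
$\alpha'\otimes\rho'$ for some on-site symmetries $\rho,\rho'$.
\end{Theorem}

This is proved in section \ref{sec:proofblend}.

\section{The classification}\label{sec:class}

\subsection{Symmetries from cocycles}

We write $\T=\R/\Z$ additively. For a $\T$-valued function $f$, the symbol $\Ad f$
denotes conjugation by $e^{2\pi if}$. The groups $H^n(G,M)$ of a Polish $G$-module
$M$ are Moore's cohomology groups, defined by Borel cochains \cite{Moore}. We
represent a class in $H^{d+2}(G,\T)$ by a normalized homogeneous cocycle. This is
a $G$-invariant Borel cocycle $\omega:G^{d+3}\to\T$ which vanishes when two
consecutive arguments are equal.

A \emph{field} is a map $s:\Z^d\to G$. The group $G$ acts on fields by left
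multiplication, and we identify its elements with constant fields. A \emph{cell}
is a cell of the cubical decomposition of $\R^d$ with vertex set $\Z^d$, with its
standard orientation.

Let $\sigma$ be a cell and let $s^0,\dots,s^k$ be fields, with $\dim\sigma+k=d+2$.
Label the vertex $(x,i)$ of $\sigma\times\Delta^k$ by $s^i_x$. Evaluating $\omega$
on the standard ordered triangulation of this product gives an element
$\omega_\sigma(s^0,\dots,s^k)\in\T$. For $\dim\sigma+k=d+3$, the cocycle condition
gives
\begin{equation}\label{eq:stokes}
\omega_{\partial\sigma}(s^0,\dots,s^k)+(-1)^{\dim\sigma}
\sum_{i=0}^k(-1)^i\,\omega_\sigma(s^0,\dots,\widehat{s^i},\dots,s^k)=0\,.
\end{equation}
We define automata of $\D$ by
\begin{equation}\label{eq:model}
\Phi(s,s')=\prod_{\dim\sigma=d}\Ad\omega_\sigma(s,s',\,\cdot\,)\,,\qquad
\gamma^\omega_h=\Phi(e,h)\,,\qquad\lambda^\omega_h=\gamma^\omega_h\lambda_h\,.
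\end{equation}
In a product over all $d$-cells, the boundary terms in \eqref{eq:stokes} cancel.
Hence
\begin{equation}\label{eq:Phi}
\Phi(s,s')\Phi(s',s'')=\Phi(s,s'')\,,\qquad
\lambda_h\Phi(s,s')\lambda_h^{-1}=\Phi(hs,hs')\,,
\end{equation}
and $\lambda^\omega$ is an action. It is continuous, as we shall see in section
\ref{sec:diag}. These are the familiar boundary symmetries of group cohomology
phases \cite{CGLW,EN}.

\subsection{Frames}

\emph{Measurable} will always mean universally measurable. Such maps between
standard Borel spaces are closed under composition. A family $\beta_t$ of automata
of uniformly bounded spread is measurable if all maps $t\mapsto\beta_t^{\pm1}(a)$
are. Expansion in matrix units shows that products of measurable families are
measurable.

\begin{Definition}\mbox{}
\begin{enumerate}
\item A \emph{local family} of range $r$ is a measurable family $F(s)$ of automata
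of spread at most $r$, indexed by fields, such that the restriction of $F(s)$ to
$\A_x$ depends only on the restriction of $s$ to $x^{+r}$.
\item A \emph{frame} for a symmetry $\alpha$ is a local family $W$ with
$$W(e)=\id\,,\qquad W(hs)=\alpha_hW(s)\quad\text{for all $h\in G$ and all fields $s$.}$$
\end{enumerate}
\end{Definition}

Local families form a group. Indeed, let $a\in\A_x$ and $b=F(s)^{-1}(a)$. Then
$b\in\A_{x^{+r}}$, so $F(s')(b)=a$ whenever $s'=s$ on $x^{+2r}$. Thus $F^{-1}$ has
range $2r$.

\begin{Examples}\label{ex:frames}\mbox{}
\begin{enumerate}
\item An on-site symmetry $\rho$ has the frame
$L_\rho(s)=\bigotimes_x\Ad\rho_x(s_x)$.
\item By \eqref{eq:Phi}, $\lambda^\omega$ has the frame
$W^\omega(s)=\Phi(e,s)L_\lambda(s)$.
\end{enumerate}
\end{Examples}

So a frame exists for many anomalous symmetries. Note that $W$ need not be
multiplicative in $s$.

\begin{Theorem}\label{thm:frame}\mbox{}\\
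For every $d\ge1$, the assignment $\omega\mapsto\lambda^\omega$ induces a
homomorphism
$$\iota:H^{d+2}(G,\T)\to\Sym_d(G)\,,$$
which is natural with respect to continuous group homomorphisms. Its image consists
of the classes of those symmetries that have a frame.
\end{Theorem}

\subsection{Dimensions one, two and three}\label{ssec:low}

Every symmetry determines a homomorphism $G^\delta\to Q_d$, $g\mapsto[\alpha_g]$.
It is additive in $\alpha$ and depends only on the stable equivalence class.

For $d=3$ we need a second invariant, the analogue of the degree two index of
\cite{KX,SZJL}. Assume that $G$ is perfect as an abstract group, and fix
$i\in\{1,2,3\}$. A \emph{slab automaton} is an automaton supported in
$\{|x_i|\le n\}$ for some $n$. By collapsing the slab onto $\Z^2$ we obtain a
homomorphism $\ind$ from slab automata to $Q_2$. It is invariant under conjugation
by any isomorphism $V$ of finite spread. Indeed,
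$V\beta V^{-1}\otimes\beta^{-1}$ is conjugate to $\beta\otimes\beta^{-1}$ by
$V\otimes\id$, and so it is a circuit with gates in a slab.

As $G$ is perfect, all $\alpha_g$ are trivial. After adding an infinite system with
trivial action, they are circuits. So we can choose \emph{truncations} $\tau_g$,
i.e.\ automata that agree with the identity for $x_i\ll0$ and with $\alpha_g$ for
$x_i\gg0$. By conjugation invariance,
\begin{equation}\label{eq:wall}
(g,h)\mapsto\ind(\tau_g\tau_h\tau_{gh}^{-1})
\end{equation}
is a 2-cocycle, and other truncations change it by a coboundary. Its class
$\nu_i(\alpha)\in H^2(G^\delta,Q_2)$ is additive, invariant under conjugation and
zero for on-site symmetries. Hence $\nu_i$ is defined on $\Sym_3(G)$.

\begin{Theorem}\label{thm:class}\mbox{}
\begin{enumerate}
\item The map $\iota:H^3(G,\T)\to\Sym_1(G)$ is an isomorphism.
\item The sequence
$$0\to H^4(G,\T)\xrightarrow{\iota}\Sym_2(G)\to\Hom(G^\delta,Q_2)$$
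is exact.
\item If $G$ is a compact connected semisimple Lie group, the sequence
$$0\to H^5(G,\T)\xrightarrow{\iota}\Sym_3(G)
\xrightarrow{(\nu_1,\nu_2,\nu_3)}H^2(G^\delta,Q_2)^3$$
is exact.
\end{enumerate}
\end{Theorem}

The groups in the third part are perfect: by Got\^o's theorem \cite{Goto}, each of
their elements is a commutator. In each of the three cases we call
$\iota^{-1}[\alpha]$ the \emph{anomaly} of $\alpha$, provided $[\alpha]$ lies in
the image of $\iota$.

Theorem \ref{thm:frame} is proved in sections \ref{sec:diag} and \ref{sec:quant},
and theorem \ref{thm:class} in sections \ref{sec:circ}--\ref{sec:three}. We first
discuss some consequences.

\section{Applications of the classification}\label{sec:appl}

\subsection{Anomaly cancellation}

For a compact Lie group and $n\ge1$ one has $H^n(G,\T)\cong H^{n+1}(BG,\Z)$
\cite{Wigner}. Theorem \ref{thm:class}.1 therefore gives:

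\begin{Corollary}\mbox{}\\
Let $G$ be a compact Lie group. Then $\Sym_1(G)\cong H^4(BG,\Z)$. A tensor product
of symmetries of chains has a disentangler if and only if their anomalies add up
to zero.
\end{Corollary}

For $G=U(1)$, and for $G$ simple and simply connected, the anomaly is a single
integer, the level.

\begin{Remark}\mbox{}\\
Up to sign, the anomaly of a chain is the index of Else and Nayak \cite{EN}. Their
index is the associator of unitaries $u(g,h)$ with
$\tau_g\tau_h=\Ad u(g,h)\,\tau_{gh}$, and it is invariant under stable equivalence.
So it suffices to compute it for $\lambda^\omega$. Truncate \eqref{eq:model} to the
sites and edges in $[0,\infty)$. By \eqref{eq:stokes}, $u(g,h)$ is then given by the
function $\pm\omega(e,g,gh,\,\cdot\,)$ of the rotor at the origin. Its associator
is $\pm\omega$ by the cocycle condition.
\end{Remark}

The construction of chiral gauge theories in \cite{TPF} restricts an anomalous
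symmetry to an anomaly-free subgroup. The naturality in theorem \ref{thm:frame}
provides disentanglers in this situation for all groups and dimensions.

\begin{Corollary}\mbox{}\\
Let $[\alpha]=\iota[\omega]$ in $\Sym_d(G)$, and let $\varphi:K\to G$ be a
continuous homomorphism of second countable locally compact groups with
$\varphi^*[\omega]=0$. Then $\alpha\circ\varphi$ has a disentangler.
\end{Corollary}

\subsection{Semisimple groups and spin systems}

\begin{Corollary}\mbox{}\\
For a compact connected semisimple Lie group, $\Sym_2(G)\cong H^5(BG,\Z)$.
\end{Corollary}

If $G$ is moreover simply connected, then $H_4(BG)\cong\pi_3(G)$ is free and
$H^5(BG,\Z)=0$. So all its two-dimensional symmetries have disentanglers. For
$SO(n)$ with $n\ge5$ there are exactly two classes, since $H^5(BSO(n),\Z)=\Z/2$.

Automata of two-dimensional spin systems are circuits up to ancillas and shifts
\cite{FH}, see also \cite{Haah}. Shifts along lattice lines are trivial by lemma
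\ref{lem:one} below. These automata thus have class zero in $Q_2$. This is used
only in the next corollary.

\begin{Corollary}\mbox{}\\
Let $d=2$, or let $d=3$ and let $G$ be a compact connected semisimple Lie group.
Then every symmetry of a spin system has an anomaly in $H^{d+2}(G,\T)$, and this
anomaly determines its class in $\Sym_d(G)$.
\end{Corollary}

\begin{proof}
For $d=2$ this is immediate. For $d=3$ write $g=[p,q]$. Then
$\alpha_g\otimes\id=[\alpha_p\otimes\alpha_p^{-1},\alpha_q\otimes\id]$ is a circuit
on the spin system $\A\otimes\A$. We can choose the truncations on this system, and
then \eqref{eq:wall} vanishes.
\end{proof}

For instance, $H^6(BSp(n),\Z)=0$. Every $Sp(n)$ symmetry, and in particular every
$SU(2)$ symmetry, of a three-dimensional spin system can therefore be disentangled
with infinite-dimensional ancillas.

\section{Proof of theorem \ref{thm:blend}}\label{sec:proofblend}

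We use controlled gates. Let $X$ be finite and let $u:G^X\to\A_X$ be measurable
with unitary values. It defines a unitary $\hat u$ in $(\A\otimes\D)_X$. We call
the operators given by bounded measurable functions $G^X\to\A_X$
\emph{decomposable}. They satisfy
\begin{equation}\label{eq:dec}
\big((\alpha_h\otimes\lambda_h)a\big)(s)=\alpha_h\big(a(h^{-1}s)\big)\,.
\end{equation}

\begin{Proposition}\label{prop:inverse}\mbox{}\\
For every symmetry $\alpha$ there is a symmetry $\beta$ such that
$\alpha\otimes\beta$ is conjugate, by a circuit, to an on-site symmetry.
\end{Proposition}

\begin{proof}
Let $r$ bound the spread of $\alpha$. Put $N=2^d$ and $R=2Nr$. Divide $\Z^d$ into
a grid of cubes $b$ of side length larger than $2(R+r)$, and colour them by the
parities of their coordinates with colours $1,\dots,N$. For cubes of the same
colour, the sets $b^{+(R+r)}$ are disjoint.

Choose a site $x_b\in b$ and place there a copy $\B_b$ of $\A_{b^{+R}}$. These
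copies form a system $\B$. Let $v_b\in\A_{b^{+R}}\otimes\B_b$ be the unitary that
exchanges the two copies. For a field $s$, put
$$u_b(s)=(\alpha_{s(x_b)}\otimes\id)(v_b)\,,\qquad
U_c(s)=\prod_{b\text{ of colour }c}\Ad u_b(s)\,.$$
Each $U_c(s)$ is an involution. We claim that $U_N(s)\cdots U_1(s)$ maps $\A$
into $\B$.

Fix $s$ and let $I_c=U_c\cdots U_1(\A)$, with $I_0=\A$. The algebra $I_{c-1}$
commutes with $\B_b$ for all $b$ of colour $c$. This has two consequences.
\begin{itemize}
\item For $b$ of colour $c$, the algebra $I_c$ commutes with
$U_c(\B_b)=\alpha_{s(x_b)}(\A_{b^{+R}})$, which contains $\A_{b^{+(R-r)}}$.
\item If $I_{c-1}$ commutes with $\A_{x^{+2r}}$, then $I_c$ commutes with $\A_x$.
Indeed, at most one gate $u_b$ of colour $c$ touches $x$, and
$\Ad u_b=\alpha_g\Ad(v_b)\alpha_g^{-1}$ for some $g$. Hence $U_c^{-1}(\A_x)$ lies
in $\A_{x^{+2r}}\otimes\B_b$.
\end{itemize}
As $R-r\ge2r(N-1)$, the algebra $I_N$ commutes with $\A_b$ for every cube $b$.
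This proves the claim.

Let $\hat U$ be the circuit on $\A\otimes\B\otimes\D$ obtained from
$U_N\cdots U_1$ by using the controlled gates $\hat u_b$. By the claim,
$\hat U(\A)\subset\B\otimes\D$. By \eqref{eq:dec}, the symmetry
$\alpha\otimes\id\otimes\lambda$ fixes the gates, so it commutes with $\hat U$. On
$\B\otimes\D$ it coincides with the on-site symmetry
$\rho=\id\otimes\id\otimes\lambda$. Therefore $\hat U^{-1}\rho_h\hat U$ restricts
to $\alpha_h$ on $\A$. By remark \ref{rem:basic}.1, it equals
$\alpha_h\otimes\beta_h$ for a symmetry $\beta$ of $\B\otimes\D$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:blend}]
By the proposition, $\Sym_d(G)$ is a group. So we can use an Eilenberg swindle.
Let $\mu$ be a symmetry of a system whose sites are one-dimensional for $x_1\gg0$.
The tensor product $\Sigma$ of its translates by $(-n,0,\dots,0)$, $n\ge0$, is
locally finite. The symmetry $\mu\otimes\Sigma$ is conjugate to $\Sigma$ by a
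translation of the second factor. Hence $[\mu]=0$.

Now suppose that $\alpha$ and $\alpha'$ agree for $x_1\gg0$. Choose $\beta$ and a
circuit $U$ such that $U(\alpha\otimes\beta)U^{-1}$ is on-site. The gates of $U$
that lie far to the right define a circuit $U'$ on the system of
$\alpha'\otimes\beta$. The symmetry $U'(\alpha'\otimes\beta)U'^{-1}$ is on-site for
$x_1\gg0$. By remark \ref{rem:basic}.1, it is the tensor product of an on-site
symmetry and a symmetry $\mu$ as above. Thus $[\alpha']=-[\beta]=[\alpha]$. The
same argument applies for $x_1\ll0$. So a blend is stably equivalent to both of its
ends.

Conversely, stably equivalent symmetries become conjugate by a circuit after adding
on-site symmetries. Conjugating with only those gates that lie in $x_1>0$ yields a
blend.
\end{proof}

\section{Proof of theorem \ref{thm:frame}, part 1: Diagonal symmetries}\label{sec:diag}

Let $P$ be the group of automata of $\D$ that fix $\M$ pointwise. The group $G$
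acts on $P$ by conjugation with $\lambda$. We write $L^0(-,M)$ for the Polish group
of classes of measurable functions with values in a Polish abelian group $M$. For
$R\ge0$, consider the Polish $G$-modules
$$C^k_R=\prod_{\dim\sigma=k}L^0\big(G^{\sigma^{+R}},\T\big)\,,$$
where $\sigma^{+R}$ is the $R$-neighbourhood of the vertex set of $\sigma$. The
cellular coboundary $\delta$ makes them into a complex. Define $\pi:C^d_R\to P$ by
$\pi(f)=\prod_\sigma\Ad f_\sigma$, and denote its image by $P_R$.

\begin{Proposition}\label{prop:res}\mbox{}\\
The sequence
$$0\to\T\to C^0_R\xrightarrow{\delta}\cdots\xrightarrow{\delta}C^d_R
\xrightarrow{\pi}P_R\to0$$
is exact, and $P_R$ contains all elements of $P$ of spread at most $R$.
\end{Proposition}

\begin{proof}
We use M\"obius inversion, as in the construction of Gibbs potentials. Fix a field
$b$. For a Borel function $f$ of finitely many variables and a finite set $Y$, put
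$$f^Y(s)=\sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}\,
f\big(s|_{Y'},\,b|_{\Z^d\setminus Y'}\big)\,.$$
Then $f=\sum_Yf^Y$, the function $f^Y$ depends only on $s|_Y$, and $f^Y=0$ if $f$
is independent of some variable in $Y$. Suppose countably many linear identities
between such functions hold almost everywhere. By Fubini's theorem we can choose
$b$ so that all their $Y$-components hold almost everywhere. In each argument below
we first choose Borel representatives and then choose $b$ in this way.

Let $K_Y$ be the set of cells $\sigma$ with $Y\subset\sigma^{+R}$. For
$Y=\emptyset$ it contains all cells, and its cochain complex has only the constants
in degree zero as cohomology. Let $Y\ne\emptyset$, and let $p_i$ and $q_i$ be the
minimum and maximum of the $i$-th coordinate on $Y$. Then $K_Y$ consists of the
open cells in the possibly empty open box $\prod_i(q_i-R-1,\,p_i+R+1)$. With any
constant coefficients, its cochain complex is exact below degree $d$, and a
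$d$-cochain is a coboundary if and only if its values add up to zero.

Clearly $\pi\delta=0$. Let $f\in C^k_R$ lie in the kernel of $\delta$, or of $\pi$
if $k=d$. Then $f^Y=(f^Y_\sigma)_\sigma$ is a cocycle supported on $K_Y$, with
coefficients in $L^0(G^Y,\T)$. If $k=d$, the sum of all $f_\sigma$ with
$x\in\sigma^{+R}$ commutes with $\D_x$, so it is independent of $s_x$. Taking
$x\in Y$, we get $\sum_\sigma f^Y_\sigma=0$ for $Y\ne\emptyset$. For $k=0$ we
conclude that $f=f^\emptyset$ is constant. For $k>0$, each $f^Y$ has a primitive
supported on $K_Y$. Every cell belongs to only finitely many $K_Y$, so these
primitives add up to a primitive of $f$. This proves exactness.

Now let $\gamma\in P$ have spread at most $R$, and let $X$ be finite. The algebras
$\gamma^{\pm1}(\D_X)$ commute with $\M_y$ for $y\notin X$. Hence $\gamma$ restricts
to an automorphism of the type I algebra
$\D_X\,\bar\otimes\,\M_{X^{+R}\setminus X}$ which fixes the centre. Such an
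automorphism is inner. The implementing unitary commutes with the maximal abelian
subalgebra $\M_{X^{+R}}$, so it is given by a function $f_X$ on $G^{X^{+R}}$.

For $x\in X$, the difference $f_X-f_x$ is independent of $s_x$. For non-empty $Y$,
the component $\phi_Y:=(f_x)^Y$ is therefore the same for all $x\in Y$. It vanishes
unless $Y$ has diameter at most $R$. Assign each such $Y$ to a $d$-cell in $K_Y$.
This shows that $\prod_Y\Ad\phi_Y$ lies in $P_R$. On $\D_x$ this automaton agrees
with $\Ad f_x$, because $f_x-\sum_{Y\ni x}\phi_Y$ is independent of $s_x$. So it
equals $\gamma$.
\end{proof}

In particular $P$ is abelian. The maps $f\mapsto\pi(f)(a)$ are continuous, so
$\ker\pi$ is closed and $P_R$ is a Polish $G$-module. By the Lusin--Souslin theorem
\cite{Kechris}, its Borel structure is the one induced by evaluation on matrix
units.

We need three results of Moore \cite{Moore}. Short exact sequences of Polish
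$G$-modules induce long exact sequences in cohomology. The modules $L^0(G,M)$ with
the translation action have no cohomology in positive degrees. Borel 1-cocycles are
continuous.

The last result shows that $\gamma^\omega:G\to P_R$ is continuous. Convergent
sequences in $P_R$ lift to $C^d_R$, and convergence in measure is strong
convergence of the corresponding unitaries. So $\lambda^\omega$ is continuous.

\begin{Corollary}\label{cor:H1}\mbox{}\\
For every $R$, the map $\omega\mapsto\gamma^\omega$ induces an isomorphism
$H^{d+2}(G,\T)\to H^1(G,P_R)$.
\end{Corollary}

\begin{proof}
For $x\in X$, the coordinates $s_x$ and $s_x^{-1}s_y$ identify $L^0(G^X,\T)$ with
$L^0(G,L^0(G^{X\setminus\{x\}},\T))$. So each $C^k_R$ is of the form $L^0(G,M)$. By
proposition \ref{prop:res}, the composite of $d+1$ connecting maps is an
isomorphism $H^1(G,P_R)\to H^{d+2}(G,\T)$.

We compute it on $\gamma^\omega$. For $1\le k\le d+1$, define a homogeneous cochain
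with values in $C^{d+1-k}_R$ by
$$c_k(g_0,\dots,g_k)_\sigma=\omega_\sigma(g_0,\dots,g_k,\,\cdot\,)\,.$$
Then $\pi c_1$ is the homogeneous form of $\gamma^\omega$. Since $\omega$ is
normalized, $\omega_\sigma$ vanishes on constant fields when $\dim\sigma>0$. Denote
the group coboundary by $\partial$. Equation \eqref{eq:stokes} gives
$\partial c_k=\pm\delta c_{k+1}$ for $k\le d$, and $\partial c_{d+1}=\pm\omega$,
with signs independent of $\omega$. So the isomorphism sends $[\gamma^\omega]$ to
$\pm[\omega]$.
\end{proof}

Conjugating $\gamma_h\lambda_h$ by an element of $P_R$ changes the cocycle $\gamma$
by the corresponding coboundary. Hence $\iota[\omega]=[\lambda^\omega]$ is well
defined.

\section{Proof of theorem \ref{thm:frame}, part 2: From frames to circuits}\label{sec:quant}

We shall often choose gates measurably.

\begin{Lemma}\label{lem:select}\mbox{}\\
Let $\beta_t$ be a measurable family of automata which can all be written as
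circuits with one fixed arrangement of gates. Then the gates can be chosen
measurably in $t$, and equal to $1$ whenever $\beta_t=\id$.
\end{Lemma}

\begin{proof}
The possible gates form a countable product of unitary groups, which is a Polish
space. The map that assigns to them the images of all matrix units under the
circuit is Borel. By the Jankov--von Neumann theorem \cite{Kechris}, it has a
universally measurable section over its image. We may prescribe the value of this
section at the identity.
\end{proof}

A \emph{presentation} of a local family $F$ writes $F(s)$ as a product of layers
with fixed radii and cosets, such that each gate $u_x(s)$ is a measurable function
of the values of $s$ within a uniformly bounded distance from $x$. The presentation
is \emph{invariant} if all gates satisfy $u_x(hs)=u_x(s)$. We use the same words
for families that depend on two fields, with the diagonal action of $G$.

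\begin{Lemma}\label{lem:flip}\mbox{}\\
Let $W$ be a frame. Then the family $(s,t)\mapsto W(s)^{-1}W(t)$ has an invariant
presentation in which the gates at $x$ equal $1$ whenever $s_x=t_x$. In particular,
taking $s=e$, the family $W$ has a presentation.
\end{Lemma}

\begin{proof}
Let $r$ be the range of $W$. Suppose first that $s$ and $t$ differ only at $x$.
Then $W(s)^{-1}W(t)$ is supported in $x^{+r}$, so it equals $\Ad u_x(s,t)$ with
$u_x(s,t)\in\A_{x^{+r}}$. It depends only on the restrictions of $s,t$ to
$x^{+4r}$, and it does not change when $(s,t)$ is replaced by $(hs,ht)$. Use lemma
\ref{lem:select} to choose $u_x$ for those restrictions that have $s_x=e$, and
extend this choice by invariance.

In general, let $\Lambda_1,\dots,\Lambda_N$ be the cosets of $(10r+1)\Z^d$. Let
$s^j$ be equal to $t$ on $\Lambda_1\cup\dots\cup\Lambda_j$ and equal to $s$
elsewhere. Consider $W(s^{j-1})^{-1}W(s^j)$. It is supported in $\Lambda_j^{+r}$.
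On $\A_{x^{+r}}$ with $x\in\Lambda_j$, it agrees with the automaton obtained by
changing $s^{j-1}$ only at $x$. So it is a layer whose gates are the $u_x$. The
product of these $N$ layers is $W(s)^{-1}W(t)$.
\end{proof}

Replacing the gates of a presentation of $F$ by controlled gates gives a circuit
$\hat F$ on $\A\otimes\D$. It acts on decomposable operators by
$(\hat Fa)(s)=F(s)(a(s))$. An automaton that fixes all decomposable operators fixes
$\A$ and $\M$, so it has the form $\id\otimes\gamma$ with $\gamma\in P$.
Conversely, $\id\otimes\gamma$ fixes all controlled gates and thus commutes with
every $\hat F$.

\begin{Proposition}\label{prop:normal}\mbox{}\\
Let $W$ be a frame for $\alpha$, with a presentation. For some $R$ there is a Borel
cocycle $\gamma:G\to P_R$ such that
\begin{equation}\label{eq:normal}
\hat W^{-1}(\alpha_h\otimes\lambda_h)\hat W=\id\otimes\gamma_h\lambda_h\,.
\end{equation}
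The corresponding class $\omega(W)\in H^{d+2}(G,\T)$ has the following properties.
\begin{enumerate}
\item It does not depend on the presentation, and $[\alpha]=\iota(\omega(W))$.
\item It does not change if $\alpha$ and $W$ are conjugated by an isomorphism of
finite spread.
\item For on-site $\rho$ one has $\omega(L_\rho)=0$ and
$\omega(W\otimes L_\rho)=\omega(W)$.
\item If $W'$ is another frame for $\alpha$ and $W^{-1}W'$ has an invariant
presentation, then $\omega(W')=\omega(W)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By \eqref{eq:dec}, the automaton
$(\alpha_h\otimes\lambda_h)\hat W(\id\otimes\lambda_h^{-1})$ sends a decomposable
operator $a$ to
$$s\mapsto\alpha_hW(h^{-1}s)\big(a(s)\big)=W(s)\big(a(s)\big)\,,$$
which is $\hat Wa$. This gives \eqref{eq:normal} with $\gamma_h\in P$. The
$\gamma_h$ have bounded spread and depend in a Borel way on $h$. They form a
cocycle because the left hand side is an action. Proposition \ref{prop:res} and
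corollary \ref{cor:H1} now define $\omega(W)$ and show that
$[\alpha]=\iota(\omega(W))$.

Another presentation multiplies $\hat W$ on the right by an element of
$\id\otimes P$. This changes $\gamma$ by a coboundary, which proves 1. For 2,
transport the gates and use remark \ref{rem:basic}.2.

For 3, note that the controlled gate $s_x\mapsto\rho_x(s_x)$ intertwines the
regular representation, tensored with the trivial one, with the regular
representation tensored with $\rho_x$. Hence
\begin{equation}\label{eq:fell}
\hat L_\rho^{-1}(\rho_h\otimes\gamma_h\lambda_h)\hat L_\rho=\id\otimes\gamma_h\lambda_h\,,
\end{equation}
and both assertions follow.

In 4 we can take $\hat W'=\hat W\hat F$, where $F=W^{-1}W'$. The gates of $\hat F$
are fixed by $\id\otimes\lambda_h$. So $\hat F$ commutes with the right hand side
of \eqref{eq:normal}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:frame}]
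The description of the image follows from example \ref{ex:frames}.2 and proposition
\ref{prop:normal}.

Let $t$ be the variable of the first factor of $\D\otimes\D$ and $s$ that of the
second. Put $\hat\Phi=\prod_\sigma\Ad\omega_\sigma(e,s,t)$. By \eqref{eq:stokes},
$$-\omega_\sigma(e,s,t)+\omega_\sigma(e,h,t)+\omega_\sigma(h,s,t)=\omega_\sigma(e,h,s)$$
up to boundary terms, which cancel in the product over all $d$-cells. Since
$\omega$ is invariant, this says that
\begin{equation}\label{eq:add}
\hat\Phi^{-1}(\lambda^\omega_h\otimes\lambda^{\omega'}_h)\hat\Phi
=\lambda_h\otimes\lambda_h^{\omega+\omega'}
\end{equation}
for every cocycle $\omega'$. So $\iota$ is additive. Taking $\omega'=0$ and using
\eqref{eq:fell}, we also obtain
\begin{equation}\label{eq:std}
\omega(W^\omega)=[\omega]\,.
\end{equation}
Finally, let $\varphi:K\to G$ be a continuous homomorphism. Take the rotor system
of $K$ as the second factor, and replace $s$ by $\varphi\circ s$ and $h$ by
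$\varphi(h)$ in the arguments of $\omega_\sigma$. The same computation conjugates
$(\lambda^\omega\circ\varphi)\otimes\lambda$ to
$(\lambda\circ\varphi)\otimes\lambda^{\varphi^*\omega}$. This proves naturality.
\end{proof}

\section{Proof of theorem \ref{thm:class}, part 1: Trivial automata}\label{sec:circ}

The first lemma is the support algebra argument of \cite{GNVW}. For infinite
systems, the index of that paper does not appear.

\begin{Lemma}\label{lem:one}\mbox{}\\
Every automaton of an infinite system on $\Z$ is a circuit, of a size bounded in
terms of its spread. In particular $Q_1=0$.
\end{Lemma}

\begin{proof}
Let $\beta$ have spread $r$, and combine intervals of length $2r+1$ into single
sites. Then $\beta$ has spread one, and each $\A_x$ contains an
infinite-dimensional subalgebra which $\beta$ maps into $\A_x$. Put
$$C_k=\A_{\{2k-1,2k\}}\,,\qquad
B_k=\beta(\A_{\{2k,2k+1\}})\subset C_k\,\bar\otimes\,C_{k+1}\,.$$
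Let $L_k\subset C_k$ and $R_k\subset C_{k+1}$ be the von Neumann algebras generated
by the normal slices of elements of $B_k$. By the commutation theorem for tensor
products, $B_k\subset L_k\,\bar\otimes\,R_k$.

The algebra $B_{k-1}$ commutes with $B_k$ and with $C_{k+1}$, hence with $L_k$. The
algebras $B_j$ with $j\ne k-1,k$ commute with all of $C_k$. So $L_k$ commutes with
all $B_j$ for $j\neq k$, which means that $L_k\subset B_k$. In the same way
$R_k\subset B_k$. Thus $B_k=L_k\,\bar\otimes\,R_k$. It follows that $L_k$ and $R_k$
are factors of type I. They are infinite-dimensional by our choice of sites.

Since $C_k$ lies in the von Neumann algebra generated by $B_{k-1}$ and $B_k$,
slicing shows that it is generated by the commuting factors $R_{k-1}$ and $L_k$.
So there is a unitary $v_k\in C_k$ that conjugates $R_{k-1}$ to $\A_{2k-1}$ and
$L_k$ to $\A_{2k}$. The automaton $(\prod_k\Ad v_k)\beta$ preserves each
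$\A_{\{2k,2k+1\}}$. It is therefore a product of commuting gates.
\end{proof}

We also need a uniform bound in higher dimensions. The telescoping products in the
following proof are a standard device, compare \cite{FH,FHH}.

\begin{Lemma}\label{lem:uniform}\mbox{}\\
For all $d$ and $r\ge1$ there is an $n$ with the following property. If $\beta$ is
a trivial automaton on $\Z^d$ of spread at most $r$ and $\B$ is an infinite system,
then $\beta\otimes\id_\B$ is a circuit of size $n$.
\end{Lemma}

\begin{proof}
In this proof, \emph{bounded} means bounded in terms of $d$ and $r$. We call an
automaton \emph{small} if it becomes a circuit of bounded size after tensoring with
an identity.

Let $\beta_0,\beta_1,\dots$ be automata of bounded spread such that all
$\beta_k\otimes\beta_{k+1}^{-1}$ are small, with a common bound. Suppose that at
each site only finitely many of the systems involved, including the ancillas, are
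non-trivial. Then $\beta_0$ is small. This follows from remarks \ref{rem:basic}.3
and \ref{rem:basic}.4 and the identity
\begin{equation}\label{eq:tele}
\bigotimes_{k\ge0}(\beta_k\otimes\beta_{k+1}^{-1})
=\beta_0\otimes\bigotimes_{k\ge1}(\beta_k^{-1}\otimes\beta_k)\,.
\end{equation}
This applies in particular to finite sequences that end with an identity, and the
bound is independent of their length.

An automaton of bounded spread that is supported in a coordinate half-space is
small. To see this, discard the sites outside the half-space and apply
\eqref{eq:tele} to the successive translates into the half-space. No ancillas are
needed for the individual steps.

Next, let $\beta$ and $\beta'$ have spread at most $r$ and agree on a coordinate
half-space. Then $\beta\otimes\beta'^{-1}$ is small. Indeed, keep those gates of the
circuit $\beta\otimes\beta^{-1}$ that lie in this half-space. The resulting circuit
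differs from $\beta\otimes\beta'^{-1}$ by an automaton supported in an opposite
half-space.

Now we may assume that $\beta$ is a circuit, of unknown size. Consider the map of
$\Z^d$ that halves the coordinate $x_i$, rounding towards zero, on one of the two
half-spaces $\pm x_i>0$ and fixes all other points. It does not increase distances
and has finite fibres. Combining its fibres into single sites turns $\beta$ into an
automaton of spread at most $r$ that agrees with $\beta$ on a half-space.

After finitely many such steps, all partial products of the original layers have
spread at most one, and each layer is a product of commuting gates of diameter at
most one. We then remove the layers one at a time. Altogether we obtain a finite
sequence from $\beta$ to an identity to which \eqref{eq:tele} applies.
\end{proof}

\section{Proof of theorem \ref{thm:class}, part 2: Corners}\label{sec:corner}

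Let $I\subset\{1,\dots,d\}$ have $j$ elements and let $a\in\Z^I$. A field $w$ is a
\emph{$j$-corner} of type $(I,a)$ if $w_x$ depends only on which of the
inequalities $x_i\ge a_i$, $i\in I$, hold. Corners of a given type are parametrized
by $G^{2^j}$. We associate to the type the plane
$$\Pi=\{x\in\Z^d\mid x_i=a_i\text{ for all }i\in I\}\cong\Z^{d-j}\,.$$
A $j$-corner is \emph{degenerate} if it is independent of some coordinate $x_i$
with $i\in I$. It is then a $(j-1)$-corner. A non-degenerate corner determines its
type. The $0$-corners are the constant fields.

If $x$ has distance larger than $r$ from $\Pi$, then a corner of type $(I,a)$
agrees on $x^{+r}$ with a degenerate one. We regard automata supported in
$\Pi^{+r}$ as automata on $\Z^{d-j}$, by projecting to $\Pi$. For $j\ge d-1$ they
are always trivial, by remark \ref{rem:basic}.1 and lemma \ref{lem:one}.

From now on we add infinite systems with trivial action whenever necessary, without
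changing the notation. This affects neither $[\alpha]$ nor $\omega(W)$.

\begin{Lemma}[Extension from corners]\label{lem:ext}\mbox{}\\
Fix $j$ and $r$. Suppose that an automaton $c(w)$ is given for each $j$-corner $w$,
measurably for each type. Assume that
\begin{itemize}
\item $c(w)$ has spread at most $r$ and is supported in $\Pi^{+r}$,
\item $c(w)=\id$ if $w$ is degenerate,
\item $c(w)$ is trivial as an automaton on $\Z^{d-j}$.
\end{itemize}
Then there is a local family $C$ with a presentation such that $C(w)=c(w)$ for all
$j$-corners. If $c(hw)=c(w)$ for all $h\in G$, the presentation can be chosen to be
invariant.
\end{Lemma}

\begin{proof}
By lemma \ref{lem:uniform}, the $c(w)$ are circuits on $\Z^{d-j}$ of uniformly
bounded size. For $j=d$ they are single gates. Lemma \ref{lem:select} gives
$$c(w)=\prod_{l=1}^N\ \prod_{x\in\Pi}\Ad u^I_{l,x}(w)\,,\qquad
u^I_{l,x}(w)\in\A_{x^{+n}}\,,$$
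with $N$ and $n$ independent of the type. The gates are measurable in $w$, they
commute for fixed $l$, and they equal $1$ for degenerate $w$. In the invariant case
we choose them for those $w$ that take the value $e$ on the orthant
$\{x_i<a_i,\ i\in I\}$, and extend by invariance. Note that $I$ and $x$ determine
the type.

Let $s$ be any field and $x$ any site. Denote by $s^{I,x}$ the corner of type
$(I,(x_i)_{i\in I})$ that agrees with $s$ on the $2^j$ sites obtained from $x$ by
lowering some of the coordinates in $I$ by one. Define
$$C(s)=\prod_{l=1}^N\ \prod_{|I|=j}\ \prod_\Lambda\ \prod_{x\in\Lambda}
\Ad u^I_{l,x}(s^{I,x})\,,$$
where $\Lambda$ runs through the cosets of $(2n+1)\Z^d$, and the sets $I$ and the
cosets are taken in a fixed order. This is a presentation of a local family. It is
invariant if the gates are.

Let $s$ be a $j$-corner of type $(I_0,a)$. If $I\ne I_0$, then $s$ is independent
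of some coordinate in $I$, so $s^{I,x}$ is degenerate. The same holds if $I=I_0$
and $x_i\ne a_i$ for some $i\in I$. In the remaining case $s^{I,x}=s$. Hence
$C(s)=c(s)$.
\end{proof}

For an integer $L\geq1$, define a map on fields by
$(\kappa_Ls)_x=s_{L\lfloor x/L\rfloor}$. It commutes with the action of $G$, and
composition with $\kappa_L$ preserves local families, frames and invariant
presentations. If $L>2r$, then $\kappa_Ls$ agrees on each set $x^{+r}$ with a
$d$-corner.

\subsection{Existence of frames}

We call a local family $V$ a \emph{$j$-frame} for $\alpha$ if $V(e)=\id$ and
$V(hw)=\alpha_hV(w)$ for all $h\in G$ and all $j$-corners $w$. Let $j\ge1$ and let
$V$ be a $(j-1)$-frame. For a $j$-corner $w$, let $w_-$ be its value on the orthant
$\{x_i<a_i,\ i\in I\}$, and put
\begin{equation}\label{eq:defect}
c_V(w)=V(w)^{-1}\,\alpha_{w_-}V(w_-^{-1}w)\,.
\end{equation}
This is the identity for degenerate $w$. If $V$ has range $r$ and
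$x\notin\Pi^{+r}$, then $w$ agrees on $x^{+r}$ with a degenerate corner. So $V(w)$
and $\alpha_{w_-}V(w_-^{-1}w)$ coincide on $\A_x$. Thus $c_V(w)$ is supported in
$\Pi^{+r}$.

\begin{Proposition}\label{prop:exist}\mbox{}
\begin{enumerate}
\item If all $\alpha_g$ are trivial, then $\alpha$ has a $0$-frame.
\item If $V$ is a $(j-1)$-frame and all $c_V(w)$ are trivial on $\Z^{d-j}$, then
$\alpha$ has a $j$-frame. The condition always holds for $j\ge d-1$.
\item If $\alpha$ has a $d$-frame, then it has a frame.
\end{enumerate}
\end{Proposition}

\begin{proof}
For 1, apply lemma \ref{lem:ext} with $j=0$ and $c(g)=\alpha_g$. For 2, apply it to
$c_V$. The resulting family satisfies $(VC)(w)=\alpha_{w_-}V(w_-^{-1}w)$ on
$j$-corners, so $VC$ is a $j$-frame.

For 3, let $V$ be a $d$-frame of range $r$, and put $W=V\circ\kappa_L$ with $L>2r$.
The equation $W(hs)=\alpha_hW(s)$ can be checked on each $\A_x$. There we may
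replace $\kappa_Ls$ by a $d$-corner, for which it holds.
\end{proof}

\subsection{Comparison of frames}

Let $W$ and $W'$ be frames for the same symmetry, and put $F=W^{-1}W'$. Then
$F(hs)=F(s)$, and $F$ is the identity on constant fields. For a $1$-corner $w$, the
automaton $F(w)$ is therefore supported near $\Pi$.

\begin{Proposition}\label{prop:unique}\mbox{}\\
Let $d\le3$, and assume that $F(w)$ is trivial on $\Z^{d-1}$ for all $1$-corners
$w$. Then $\omega(W)=\omega(W')$. The assumption always holds for $d\le2$.
\end{Proposition}

\begin{proof}
Put $F_0=F$. Suppose that $F_{j-1}$ is a $G$-invariant local family which is the
identity on $(j-1)$-corners. Its values on $j$-corners satisfy the hypotheses of
lemma \ref{lem:ext}. Their triviality holds by assumption for $j=1$, and because
$j\ge d-1$ for $j\geq2$. We obtain a family $C_j$ with an invariant presentation
such that $F_j=C_j^{-1}F_{j-1}$ is the identity on $j$-corners.

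For large $L$ we have $F_d\circ\kappa_L=\id$. Hence
$F\circ\kappa_L=(C_1\cdots C_d)\circ\kappa_L$ has an invariant presentation. By
lemma \ref{lem:flip}, so do $W^{-1}(W\circ\kappa_L)$ and
$W'^{-1}(W'\circ\kappa_L)$. Proposition \ref{prop:normal}.4 gives
$$\omega(W)=\omega(W\circ\kappa_L)=\omega(W'\circ\kappa_L)=\omega(W')\,.\qedhere$$
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:class} for $d\le2$]
Suppose that $\iota[\omega]=0$. Then $\lambda^\omega\otimes\rho$ is conjugate to an
on-site symmetry $\rho'$, for some on-site $\rho$. It has the frame
$W^\omega\otimes L_\rho$, and a second frame obtained by conjugating $L_{\rho'}$.
By \eqref{eq:std} and proposition \ref{prop:normal}, their classes are $[\omega]$
and $0$. Proposition \ref{prop:unique} gives $[\omega]=0$. So $\iota$ is injective.

If all $\alpha_g$ are trivial, proposition \ref{prop:exist} provides a frame, and
$[\alpha]$ lies in the image of $\iota$. For $d=1$ this applies to every symmetry,
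by lemma \ref{lem:one}. For $d=2$ it remains to note that all $\lambda^\omega_g$
are circuits.
\end{proof}

\section{Proof of theorem \ref{thm:class}, part 3: Dimension three}\label{sec:three}

Let $d=3$, and let $G$ be compact, connected and semisimple. Fix a direction $i$.
We write $w_a(p,q)$ for the $1$-corner with value $p$ for $x_i<a$ and value $q$ for
$x_i\ge a$.

\begin{Lemma}\label{lem:wall}\mbox{}\\
Let $W$ be a frame. For every $a$, the cocycle \eqref{eq:wall} of the truncations
$\tau^a_g=W(w_a(e,g))$ is zero.
\end{Lemma}

\begin{proof}
If two fields $s,t$ agree outside a slab, then $W(s)^{-1}W(t)$ is a circuit with
gates in a slab, by lemma \ref{lem:flip}. So it has index zero.

Choose $b$ much larger than $a$. Let $s$ take the values $e$, $g$ and $gh$ on the
regions $x_i<a$, $a\le x_i<b$ and $b\le x_i$. Then $W(s)=\tau^a_g\tau^b_h$. Indeed,
for $x_i\le(a+b)/2$ both sides restrict on $\A_x$ to $\tau^a_g$. For the other
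sites they restrict to $\alpha_g\tau^b_h=W(w_b(g,gh))$. Modulo slab automata of
index zero, $W(s)$ equals $\tau^a_{gh}$ and $\tau^b_h$ equals $\tau^a_h$. The claim
follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:class} for $d=3$]
By the lemma, the $\nu_i$ vanish on the image of $\iota$.

Let $W,W'$ be frames for the same symmetry and let $F=W^{-1}W'$. Both families of
truncations have zero cocycle, so $g\mapsto\ind F(w_a(e,g))$ is a homomorphism
$G\to Q_2$. It is zero since $G$ is perfect. As $F$ is invariant, all
$F(w_a(p,q))$ are trivial on $\Z^2$. Proposition \ref{prop:unique} gives
$\omega(W)=\omega(W')$. The injectivity of $\iota$ follows as for $d\le2$.

Finally, assume that $\nu_i(\alpha)=0$ for $i=1,2,3$. We may assume that $\alpha$
acts on an infinite system and, by proposition \ref{prop:exist}, that it has a
$0$-frame $V_0$. By Got\^o's theorem and measurable selection, there are measurable
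maps $y,z:G\to G$ with $g=[y(g),z(g)]$. The commutator
$$V(s)=\big[V_0(y\circ s),\,V_0(z\circ s)\big]$$
is again a $0$-frame. We show that $c_V(w)$ has index zero for every $1$-corner $w$.

Fix $i$. Consider the group of triples $(p,q,\beta)$, where $\beta$ is an automaton
that agrees with $\alpha_p$ for $x_i\ll0$ and with $\alpha_q$ for $x_i\gg0$. Let
$E$ be its quotient by the slab automata of index zero. The index is invariant
under conjugation, and it is surjective because the system is infinite. So $E$ is a
central extension of $G^\delta\times G^\delta$ by $Q_2$.

Its restriction to $\{e\}\times G$ has the class $\nu_i(\alpha)=0$. It thus has a
splitting $\theta$, which is unique because $G$ is perfect. Regard $\alpha_h$ as an
element of $E$ over $(h,h)$. Uniqueness gives
$\alpha_h\theta(g)\alpha_h^{-1}=\theta(hgh^{-1})$. It follows that
$$S(p,q)=\alpha_p\,\theta(p^{-1}q)$$
is a splitting of $E$.

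In a central extension, the commutator of two elements depends only on their images
in the quotient. Hence $V(w_a(p,q))$ represents
$$\big[S(y(p),y(q)),\,S(z(p),z(q))\big]=S(p,q)\,.$$
By \eqref{eq:defect}, the automaton $c_V(w_a(p,q))$ represents
$S(p,q)^{-1}\alpha_pS(e,p^{-1}q)=1$. So it has index zero.

Proposition \ref{prop:exist} now gives a $1$-frame, then a $2$-frame and a
$3$-frame, and finally a frame. By theorem \ref{thm:frame}, $[\alpha]$ lies in the
image of $\iota$.
\end{proof}

\end{document}
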